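\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of existence and regularity of extremal potentials
for several K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Hultgren's theorems on existence, uniqueness and
regularity of the extremal potentials of several K\"ahler forms and a
continuous weight, and on differentiability of the associated energy. The
starting point is that the potentials are continuous for every continuous
weight. The second order estimate is obtained by averaging over analytic
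discs, without an auxiliary Monge-Amp\`ere equation.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq 1$. Given
a K\"ahler form $\omega$ and a weight $\phi\in C(X)$, there is a largest
$\omega$-plurisubharmonic ($\omega$-psh) function $\mathcal P_\omega(\phi)$
below $\phi$. Its Monge-Amp\`ere measure is the classical equilibrium measure.
Hultgren \cite{H} extended these notions to several K\"ahler forms
$\theta_1,\ldots,\theta_m$ and proved three theorems about them. The aim of
this paper is to give a simpler proof of all three.

Throughout, we write
$$ \theta=\sum_{j=1}^m\theta_j,\qquad V_j=\int_X\theta_j^n,\qquad
\MA_j(u)=V_j^{-1}(\theta_j+dd^cu)^n, $$
where the last product is non-pluripolar. The finite energy class of $\theta_j$
is denoted by $\mathcal E_1(\theta_j)$.

\begin{definition}[\cite{H}]
A tuple $(u_1,\ldots,u_m)\in\prod_j\mathcal E_1(\theta_j)$ is a vector of
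\emph{extremal potentials} for $\phi\in C(X)$ if
\begin{align}
&\MA_1(u_1)=\ldots=\MA_m(u_m), \label{eq:1}\\
&\textstyle\sum_j u_j\leq\phi \quad\text{on } X, \label{eq:2}\\
&\textstyle\sum_j u_j=\phi \quad\text{on } \supp\MA_1(u_1). \label{eq:3}
\end{align}
The probability measure in \eqref{eq:1} is the \emph{equilibrium measure}
$\mu_{eq}$.
\end{definition}

The first theorem shows in particular that $\mu_{eq}$ is well defined.

\begin{theorem}\label{thm:exist}
For every $\phi\in C(X)$, the system \eqref{eq:1}--\eqref{eq:3} has a solution
in $\prod_j\mathcal E_1(\theta_j)$. Any two such solutions differ by a vector
of constants whose sum is zero.
\end{theorem}

The second theorem concerns regularity.

\begin{theorem}\label{thm:reg}
Let $(u_1,\ldots,u_m)$ be a vector of extremal potentials for $\phi\in C(X)$.
\begin{enumerate}[(i)]
\item Each $u_j$ is continuous, and
$u_j=\mathcal P_{\theta_j}(\phi-\sum_{k\neq j}u_k)$.
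\item For each $j$ we have
$V_j\,\mu_{eq}\leq(\theta+dd^c\mathcal P_\theta(\phi))^n$. In particular, if
the right hand side is absolutely continuous with bounded density, then so is
$\mu_{eq}$.
\item Suppose that $dd^c\phi\leq A\theta$ for some constant $A$, as is the case
when $\phi$ is smooth. Then the currents $\theta_j+dd^cu_j$ have bounded
coefficients, and $u_j\in C^{1,\alpha}(X)$ for all $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is somewhat stronger than Theorem~2 of \cite{H}. There, continuity is
proved when $(\theta+dd^c\mathcal P_\theta(\phi))^n$ has bounded density, and
the case of a general continuous weight is left open (\cite{H}, Remark~2).
\end{remark}

For the third theorem, let $E_j$ be the Monge-Amp\`ere energy of $\theta_j$,
normalized so that $E_j(u+c)=E_j(u)+c$ for constants $c$. Put
$$ f_\phi(u_1,\ldots,u_m)=\sum_j E_j(u_j)-\sup_X\Big(\sum_j u_j-\phi\Big),
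\qquad F(\phi)=\sup_{\prod_j\mathcal E_1(\theta_j)}f_\phi . $$
These normalizations of $E_j$ and $\mu_{eq}$ are the ones used in the proofs of
\cite{H}, whose displayed definitions omit the factors $1/(n+1)$ and $1/V_1$.

\begin{theorem}\label{thm:diff}
For all $\phi,v\in C(X)$, the function $t\mapsto F(\phi+tv)$ is differentiable
at $t=0$, with derivative $\int_X v\,\mu_{eq}$.
\end{theorem}

In \cite{H}, Theorems~\ref{thm:exist} and~\ref{thm:diff} are proved in the
finite energy classes, using the differentiability theorem of Berman and
Boucksom \cite{BB} and the uniqueness theorem of Guedj and Zeriahi \cite{GZ07}.
For regularity, a coupled system of Monge-Amp\`ere equations with a parameter
$\beta$ is solved, and the limit $\beta\to\infty$ is controlled by means of
Ko\l odziej's estimates, convergence in capacity, Berman's regularity theorem
\cite{B} and the Aubin-Yau-Siu inequality. We use none of these results.

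Instead, we observe that any tuple satisfying \eqref{eq:2} lies below a
\emph{continuous} tuple satisfying \eqref{eq:2} (Lemma~\ref{lem:major}). This
moves the whole problem to continuous potentials. The functional $f_\phi$ and
the idea of touching the concave function $F$ from below are taken from
\cite{H}. We apply this idea at the outset, so that one inequality gives
\eqref{eq:1}, \eqref{eq:3} and Theorem~\ref{thm:diff} together. Once the
potentials are continuous, the bound on $\mu_{eq}$ is a direct comparison on a
contact set. Moreover, each $u_j$ is the envelope of an obstacle whose complex
Hessian is bounded above when that of $\phi$ is. The second order estimate thus
reduces to a statement about a single envelope (Theorem~\ref{thm:env}).

That statement is not new. It follows from Berman's estimate \cite{B}; see also
\cite[Theorem~2.5]{WN}. Since it carries the analytic content of
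Theorem~\ref{thm:reg}(iii), we prove it in full. The strategy, which is to use
a Kiselman-Legendre transform of the envelope as a competitor, is due to Berman
and Demailly \cite{BD}. Their proof relies on delicate Hessian estimates for
Demailly's regularizing kernel, and was corrected by Di Nezza and Trapani
\cite{DT24}. We replace the kernel by a supremum over small analytic discs.
This supremum is plurisubharmonic in each chart, and a change of chart only
rescales the radius, so no Hessian has to be estimated. We have not seen this
variant elsewhere. Disc functionals go back to Poletsky (see \cite{M} for the
$\omega$-psh setting), and the gluing by maxima is in the style of Richberg and
of \cite{BK}.

Section~\ref{sec:var} contains the proofs of Theorems~\ref{thm:exist}
and~\ref{thm:diff}. The disc construction is carried out in
Section~\ref{sec:disc}, and Theorem~\ref{thm:reg} is proved in
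Section~\ref{sec:reg}.

\section{Variational framework}\label{sec:var}

Let $\omega$ be a K\"ahler form and write $\omega_u=\omega+dd^cu$. For bounded
$u\in\PSH(\omega)$, the normalized energy is
$$ E(u)=\frac{1}{(n+1)\int_X\omega^n}\sum_{l=0}^n\int_X
u\,\omega_u^l\wedge\omega^{n-l}. $$
For general $u\in\PSH(\omega)$, $E(u)$ is the infimum of $E$ over the bounded
$\omega$-psh majorants of $u$, and $\mathcal E_1(\omega)=\{E>-\infty\}$. We use
the following standard facts, for which \cite{GZ17} is a general reference.

\begin{enumerate}[(a)]
\item (Compactness and Hartogs' lemma.) The set
$\{u\in\PSH(\omega):\sup_Xu=0\}$ is compact in $L^1$. If $\omega$-psh functions
$u^i$ converge in $L^1$ to $u\in\PSH(\omega)$, then
$\sup_X(u^i-g)\to\sup_X(u-g)$ for every $g\in C(X)$.
\item (Regularization \cite{D,BK}.) Every $\omega$-psh function is a decreasing
limit of continuous $\omega$-psh functions.
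\item (Bedford-Taylor theory \cite{BT}.) For continuous $u\in\PSH(\omega)$, the
measure $\omega_u^n$ is locally defined and is weakly continuous under uniform
convergence of $u$. For $g\in C(X)$, the envelope $\mathcal P_\omega(g)$ is
continuous and $\omega$-psh, and equals $g$ on the support of its
Monge-Amp\`ere measure.
\item The energy is increasing and concave. For bounded $u,w\in\PSH(\omega)$,
$$ E(w)-E(u)\geq\int_X(w-u)\,\frac{\omega_w^n}{\int_X\omega^n}. $$
\item (Comparison principle \cite{GZ07}.) If $u,w\in\mathcal E_1(\omega)$, then
$\int_{\{u<w\}}\omega_w^n\leq\int_{\{u<w\}}\omega_u^n$.
\end{enumerate}

The key lemma refines the familiar use of Dini's theorem to deduce continuity
of envelopes from (b).

\begin{lemma}\label{lem:major}
Let $\phi\in C(X)$ and let $u_j\in\PSH(\theta_j)$ satisfy $\sum_ju_j\leq\phi$.
Then there are continuous $w_j\in\PSH(\theta_j)$ with $w_j\geq u_j$ and
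$\sum_jw_j\leq\phi$.
\end{lemma}

\begin{proof}
Choose continuous $\theta_j$-psh functions $u_j^k$ decreasing to $u_j$. By
Dini's theorem, $\epsilon_k:=\max_X(\sum_ju_j^k-\phi)^+$ tends to $0$. Set
$$ w_j=\sup_{k\geq1}\,(u_j^k-\epsilon_k). $$
Letting $k\to\infty$ shows that $w_j\geq u_j$. All terms after the $k$-th are
at most $u_j^k$, so the maximum of the first $k$ terms is within $\epsilon_k$
of $w_j$. Thus $w_j$ is a uniform limit of continuous $\theta_j$-psh functions.
Finally, if $k$ is the smallest of the indices $k_1,\ldots,k_m$, then
$$ \sum_j\big(u_j^{k_j}-\epsilon_{k_j}\big)\leq\sum_ju_j^k-\epsilon_k\leq\phi. $$
Taking the supremum over $k_1,\ldots,k_m$ gives $\sum_jw_j\leq\phi$.
\end{proof}

\begin{lemma}\label{lem:max}
The functional $f_\phi$ has a continuous maximizer $(u_1,\ldots,u_m)$ with
$\sup_X(\sum_ju_j-\phi)=0$. In particular $F(\phi)$ is finite.
\end{lemma}

\begin{proof}
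Adding constants to the entries does not change $f_\phi$. By (a), there is
therefore a maximizing sequence $(u_1^i,\ldots,u_m^i)$ that converges in $L^1$
to some $(\psi_1,\ldots,\psi_m)\in\prod_j\PSH(\theta_j)$, and
$$ \sup_X\Big(\sum_ju_j^i-\phi\Big)\longrightarrow
c:=\sup_X\Big(\sum_j\psi_j-\phi\Big). $$
Lemma~\ref{lem:major} gives continuous $\theta_j$-psh functions
$u_j\geq\psi_j$ with $\sum_ju_j\leq\phi+c$. By (a) again,
$u_j^i\leq u_j+o(1)$ uniformly on $X$, so $\limsup_iE_j(u_j^i)\leq E_j(u_j)$.
Hence $F(\phi)\leq\sum_jE_j(u_j)-c\leq f_\phi(u_1,\ldots,u_m)$. It remains to
subtract a constant from $u_1$.
\end{proof}

The next proof uses half of the argument of Lu and Nguyen \cite{LN} for the
differentiability of $E\circ\mathcal P_\omega$.

\begin{lemma}\label{lem:EL}
A maximizer as in Lemma~\ref{lem:max} solves \eqref{eq:1}--\eqref{eq:3}.
Moreover, for every $v\in C(X)$ and every $j$, the function $g(t)=F(\phi+tv)$
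is differentiable at $0$ and
\begin{equation}\label{eq:der}
g'(0)=\int_Xv\,\MA_j(u_j).
\end{equation}
\end{lemma}

\begin{proof}
The expression $f_\phi(u_1,\ldots,u_m)$ is jointly concave in
$(\phi,u_1,\ldots,u_m)$, so $g$ is concave. Let
$w_t=\mathcal P_{\theta_j}(u_j+tv)$, and note that
$|w_t-u_j|\leq|t|\sup_X|v|$. Replacing $u_j$ by $w_t$ gives a tuple whose sum
is at most $\phi+tv$. By (d) and (c),
\begin{align*}
g(t)-g(0)&\geq E_j(w_t)-E_j(u_j)\geq\int_X(w_t-u_j)\,\MA_j(w_t)\\
&=t\int_Xv\,\MA_j(w_t)=t\int_Xv\,\MA_j(u_j)+o(t).
\end{align*}
This holds for both signs of $t$, so the one-sided derivatives satisfy
$g'_+(0)\geq\int_Xv\,\MA_j(u_j)\geq g'_-(0)$. Concavity gives
$g'_-(0)\geq g'_+(0)$, and \eqref{eq:der} follows.

The left hand side of \eqref{eq:der} does not depend on $j$, which proves
\eqref{eq:1}. Condition \eqref{eq:2} holds by the choice of maximizer. Now take
$v=\sum_ju_j-\phi\leq0$. For $0\leq t\leq1$ we have $\sum_ju_j\leq\phi+tv$,
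hence $g(t)\geq g(0)$. So $\int_Xv\,\MA_1(u_1)\geq0$. Since $v$ is continuous
and non-positive, \eqref{eq:3} follows.
\end{proof}

Uniqueness rests on two well known lemmas, whose short proofs we include. The
first is a case of the domination principle, and the second is due to
B\l ocki \cite{Bl}.

\begin{lemma}\label{lem:dom}
Let $u\in\mathcal E_1(\omega)$ and let $w\in\PSH(\omega)$ be continuous. If
$w\leq u$ on $\supp\omega_u^n$, then $w\leq u$ on $X$.
\end{lemma}

\begin{proof}
For $0<\epsilon<1$, the function $w_\epsilon=(1-\epsilon)w+\epsilon\min_Xw$
satisfies $w_\epsilon\leq w$ and $\omega_{w_\epsilon}\geq\epsilon\omega$. The
open set $\{u<w_\epsilon\}$ does not meet $\supp\omega_u^n$. By (e) it has
volume zero, so it is empty. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:I}
If $u,w\in\PSH(\omega)$ are continuous, then
$\int_X(u-w)(\omega_w^n-\omega_u^n)\geq0$, with equality only if $u-w$ is
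constant.
\end{lemma}

\begin{proof}
Put $h=u-w$, $\psi=(u+w)/2$ and
$a_k=\int_Xdh\wedge d^ch\wedge\omega_\psi^k\wedge\omega^{n-1-k}\geq0$.
Integration by parts gives
$$ \int_Xh\,(\omega_w^n-\omega_u^n)=\sum_{l=0}^{n-1}\int_Xdh\wedge
d^ch\wedge\omega_u^l\wedge\omega_w^{n-1-l}\geq a_{n-1}, $$
and, for $1\leq k\leq n-1$,
$$ a_k-a_{k-1}=\int_Xdh\wedge d^c\psi\wedge(\omega_u-\omega_w)\wedge
\omega_\psi^{k-1}\wedge\omega^{n-1-k}. $$
Since $\omega_u,\omega_w\leq2\omega_\psi$, the Cauchy-Schwarz inequality yields
$|a_k-a_{k-1}|\leq C\sqrt{a_k}$. So $a_{n-1}=0$ implies $a_0=0$, that is,
$dh=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exist} and~\ref{thm:diff}]
Lemmas~\ref{lem:max} and~\ref{lem:EL} provide a continuous solution $(u_j)$,
with measure $\mu$. Let $(u_j')\in\prod_j\mathcal E_1(\theta_j)$ be any
solution, with measure $\mu'$, and let $w_j\geq u_j'$ be given by
Lemma~\ref{lem:major}. On $\supp\mu'$ we have
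$\phi=\sum_ju_j'\leq\sum_jw_j\leq\phi$, so $w_j=u_j'$ there. By
Lemma~\ref{lem:dom}, $w_j=u_j'$ on $X$. Thus \emph{every solution is
continuous}. By \eqref{eq:2} and \eqref{eq:3},
$$ \sum_j\int_X(u_j-u_j')(\mu'-\mu)=\int_X\Big(\sum_ju_j-\phi\Big)\mu'
+\int_X\Big(\sum_ju_j'-\phi\Big)\mu\leq0. $$
Lemma~\ref{lem:I} shows that every term on the left vanishes and that each
$u_j-u_j'$ is constant. The constants sum to zero, because
$\sum_ju_j=\phi=\sum_ju_j'$ on $\supp\mu=\supp\mu'$. This proves
Theorem~\ref{thm:exist}, and Theorem~\ref{thm:diff} is now \eqref{eq:der}.
\end{proof}

\section{Regularization by analytic discs}\label{sec:disc}

In this section we prove the following estimate for a single envelope.

\begin{theorem}\label{thm:env}
Let $\omega$ be a K\"ahler form and let $f\in C(X)$ satisfy
$dd^cf\leq A\omega$ in the sense of currents, for some constant $A$. Put
$u=\mathcal P_\omega(f)$. Then $\omega+dd^cu$ has bounded coefficients.
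\end{theorem}

The only additional tool is Kiselman's minimum principle \cite{K}, in the
following form. Let $U\subset\mathbb C^n$ be a ball, and let $\Psi(z,s)$ be psh
on $U\times\{s\in\mathbb C:\re s<s_0\}$ and depend on $s$ only through $\re s$.
Then $\inf_s\Psi(z,s)$ is psh on $U$ or identically $-\infty$.

Fix finitely many holomorphic charts $z_a$ onto the ball $\{|z|<4\}$ such that
the sets $\{|z_a|<1\}$ cover $X$. Let $\rho_a$ be a smooth potential of
$\omega$ in the chart $a$. Put $U_a=\{|z_a|<2\}$, and for $x\in U_a$ and
$0<t<1$ put $B_a(x,t)=\{|z_a-z_a(x)|<t\}$. On the compact sets
$\{|z_a|\leq3\}$ the Euclidean metrics are comparable to $\omega$. Hence there
is $L>1$ such that
\begin{equation}\label{eq:balls}
B_a(x,t/L)\subset B_b(x,t)\qquad\text{for } x\in U_a\cap U_b,\ 0<t<1.
\end{equation}

By a \emph{disc} in a set we mean a map $\gamma$, holomorphic near the closed
unit disc, which sends the closed unit disc into that set. We write
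$\langle g\rangle_\gamma$ for the mean of $g\circ\gamma$ over the unit circle.
For a disc $\gamma$ in the chart $a$, let
$$ G(\gamma)=\langle u+\rho_a\rangle_\gamma-(u+\rho_a)(\gamma(0))\geq0. $$
This number is the same in all charts containing the disc, because
$\rho_a-\rho_b$ is pluriharmonic. For $x\in U_a$ and $t,\delta\in(0,1)$, define
\begin{align*}
M_a(x,t)&=\sup\{G(\gamma):\gamma\text{ is a disc in }B_a(x,t),\
\gamma(0)=x\},\\
H_a(x)&=\inf_{0<t<\delta}\big(M_a(x,t)+\delta^2\log(\delta/t)\big).
\end{align*}
Both are non-negative, and $M_a$ is increasing in $t$. None of the constants
below depends on $\delta$.

\begin{lemma}\label{lem:H}
Let $K=\log L$. There is a constant $C_0>0$ such that
\begin{enumerate}[(i)]
\item $u+H_a$ is $\omega$-psh on $U_a$;
\item $H_a\leq H_b+K\delta^2$ on $U_a\cap U_b$;
\item $u+H_a\leq f+C_0\delta^2$ on $U_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
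(i) We work in the chart $a$. For $\re s<0$, the discs in $B_a(x,e^{\re s})$
with $\gamma(0)=x$ are the maps $x+e^sh$, where $h$ is a disc in the unit ball
with $h(0)=0$. Hence
$$ (u+\rho_a)(x)+M_a(x,e^{\re s})=\sup_h\,\langle u+\rho_a\rangle_{x+e^sh}. $$
For each $h$, the mean on the right is psh in $(x,s)$. These functions are
equicontinuous, since $u+\rho_a$ is uniformly continuous on $\{|z_a|\leq3\}$.
Their supremum is therefore continuous and psh. Add the pluriharmonic function
$\delta^2(\log\delta-\re s)$ and apply Kiselman's principle on
$\re s<\log\delta$.

(ii) By \eqref{eq:balls}, $M_a(x,t/L)\leq M_b(x,t)$. So for $0<t<\delta$,
$$ H_a(x)\leq M_a(x,t/L)+\delta^2\log(L\delta/t)\leq
M_b(x,t)+\delta^2\log(\delta/t)+K\delta^2 . $$
Take the infimum over $t$.

(iii) By the hypothesis on $f$, we can choose $C_0$ so that
$C_0|z_a-z_a(x)|^2-f-\rho_a$ is psh on $\{|z_a|<3\}$, for all $a$ and $x$. For
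a disc $\gamma$ in $B_a(x,t)$ with $\gamma(0)=x$, the submean inequality gives
$$ \langle u+\rho_a\rangle_\gamma\leq\langle f+\rho_a\rangle_\gamma\leq
(f+\rho_a)(x)+C_0t^2 . $$
Thus $u(x)+M_a(x,t)\leq f(x)+C_0t^2$. Let $t\to\delta$ in the definition of
$H_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
We may assume that $f\geq0$. Define a function on $X$ by
$$ W(x)=u(x)+\max_{a:\,x\in U_a}\big(H_a(x)-K\delta^2|z_a(x)|^2\big). $$
If $|z_a(x)|^2\geq2$, choose $b$ with $|z_b(x)|<1$. By Lemma~\ref{lem:H}(ii),
the term with index $a$ is then at most the term with index $b$. So the index
$a$ can be discarded outside a compact subset of $U_a$, and near each point the
maximum may be taken over a fixed set of indices. Choose $C_1$ with
$K\,dd^c|z_a|^2\leq C_1\omega$ on each $U_a$. By Lemma~\ref{lem:H}(i) and
(iii), $W$ is $(1+C_1\delta^2)\omega$-psh and $W\leq f+C_0\delta^2$.

It follows that $(W-C_0\delta^2)/(1+C_1\delta^2)$ is $\omega$-psh and at most
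$f$, hence at most $u$. This gives $W\leq u+(C_0+C_1\max_Xf)\delta^2$, and
therefore
$$ H_a<C\delta^2\ \text{ on }U_a,\qquad\text{where }C=C_0+C_1\max_Xf+4K. $$
So for each $x\in U_a$ there is $t\in(0,\delta)$ with
$$ M_a(x,t)+\delta^2\log(\delta/t)<C\delta^2 . $$
Both terms on the left are non-negative, so $t>e^{-C}\delta$ and
$M_a(x,t)<C\delta^2$. Since $M_a$ is increasing in $t$ and $\delta\in(0,1)$ is
arbitrary, we obtain
$$ M_a(x,r)\leq Ce^{2C}r^2\qquad\text{for } x\in U_a,\ 0<r<e^{-C}. $$
Apply this to the discs $\gamma(\zeta)=x+r\zeta\xi$ with $|\xi|<1$. As
$r\to0$, the function $x\mapsto G(\gamma)/r^2$ converges in the sense of
distributions to the Levi form of $u+\rho_a$ in the direction $\xi$. Hence
$$ 0\leq\sum_{p,q}\xi_p\bar\xi_q\,
\frac{\partial^2(u+\rho_a)}{\partial z_p\partial\bar z_q}\leq Ce^{2C}
\quad\text{on }U_a, $$
and polarization completes the proof.
\end{proof}

\section{Regularity of the extremal potentials}\label{sec:reg}

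\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) Continuity was shown in the proof of Theorem~\ref{thm:exist}. Put
$g_j=\phi-\sum_{k\neq j}u_k\in C(X)$. By \eqref{eq:2} we have
$u_j\leq\mathcal P_{\theta_j}(g_j)\leq g_j$, and by \eqref{eq:3} equality holds
throughout on $\supp\mu_{eq}$. Lemma~\ref{lem:dom} gives
$u_j=\mathcal P_{\theta_j}(g_j)$.

(ii) We use the standard comparison of Monge-Amp\`ere measures on a contact set
(see \cite{DT20} for much more general results). Put $S=\sum_ku_k$ and
$\Phi=\mathcal P_\theta(\phi)$. Then $S\leq\Phi\leq\phi$, with equality on
$\supp\mu_{eq}$. For $\epsilon>0$, the function
$S_\epsilon=\max(S,\Phi-\epsilon)$ equals $S$ on the open neighbourhood
$\{S>\Phi-\epsilon\}$ of $\supp\mu_{eq}$. On this set,
$$ (\theta+dd^cS_\epsilon)^n=\Big(\sum_k(\theta_k+dd^cu_k)\Big)^n\geq
(\theta_j+dd^cu_j)^n=V_j\,\mu_{eq}. $$
Thus $(\theta+dd^cS_\epsilon)^n\geq V_j\,\mu_{eq}$ on all of $X$. As
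$\epsilon\to0$, $S_\epsilon$ converges uniformly to $\Phi$, and the inequality
passes to the limit by (c).

(iii) Since $-dd^cu_k\leq\theta_k$, we have
$dd^cg_j\leq A\theta+\sum_{k\neq j}\theta_k\leq A'\theta_j$ for some constant
$A'$. By (i) and Theorem~\ref{thm:env}, the current $\theta_j+dd^cu_j$ has
bounded coefficients. In particular the Laplacian of $u_j$ is bounded. Hence
$u_j\in W^{2,p}$ for all $p<\infty$ by linear elliptic regularity, and
$u_j\in C^{1,\alpha}(X)$ for all $\alpha\in(0,1)$ by Sobolev embedding.
\end{proof}

\end{document}
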